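\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\LL{\mathbb L}
\def\M{\mathcal M}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\ft{\mathfrak t}
\def\sv{\mathrm{sv}}
\def\dbar{\overline{\partial}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\im{\operatorname{Im}}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{formula}[theorem]{Formula}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{All Single-Valued Multiple Zeta Values Are Rational Combinations of Modular Graph Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
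\maketitle

\tableofcontents

\section*{Introduction}
A modular graph form is a lattice sum attached to a graph whose edges carry a holomorphic and an antiholomorphic exponent. Some rational linear combinations of these sums do not depend on the lattice. The first example is Zagier's identity (see \cite{dgv})
\begin{equation}\label{zagier}
\Big(\frac{\im\tau}{\pi}\Big)^3\Bigg(\sum_{p_1+p_2+p_3=0}\frac{1}{|p_1p_2p_3|^2}-\sum_{p}\frac1{|p|^6}\Bigg)=\zeta(3),
\end{equation}
in which all variables run over the non-zero points of $\Z+\Z\tau$. This paper is about the question of which numbers have such an expression.

Modular graph forms come from the low energy expansion of closed string amplitudes in genus one \cite{dgv,dggv,dg}. Zerbini \cite{zerbini} conjectured that their expansions at the cusp involve only the ring $\cZ^\sv$ of single-valued multiple zeta values, and found $\zeta^\sv(3,5,3)$ in such an expansion. In the other direction, all of $\cZ^\sv$ is expected to lie in the $\Q$-span of modular graph forms. This expectation is part of the proposed description of modular graph forms by equivariant iterated Eisenstein integrals \cite{gks,zetagen}, which form an algebra over $\cZ^\sv$ \cite{brown:eis}. Graphs with two loops give analogues of (\ref{zagier}) for higher odd zeta values \cite{dgv,dk}, and hence for their products. To our knowledge, there has been no proof for the rest of $\cZ^\sv$. We will prove

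\begin{theorem*}
Every single-valued multiple zeta value of weight $w$, regarded as a constant function on the upper half plane, is a $\Q$-linear combination of modular graph forms whose holomorphic and antiholomorphic exponents both add up to $w$. These forms can be taken to have non-negative exponents, to converge absolutely, and to be products of the fan sums defined in Section \ref{fans}.
\end{theorem*}

A product of modular graph forms is again one, so we get

\begin{corollary*}
The $\Q$-span of the absolutely convergent modular graph forms with non-negative exponents is an algebra over $\cZ^\sv$.
\end{corollary*}

In particular, $\cZ^\sv$ cannot be replaced by a smaller ring in Zerbini's conjecture for modular graph forms. The proof gives a recursion that produces the identities in any weight. It uses neither motives nor the behavior of the sums at the cusp.

\bigskip

In genus zero, one compares the KZ connection
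$$\nabla=d-\frac{dx}{x}e_0-\frac{dx}{x-1}e_1$$
with its complex conjugate. Their monodromy representations differ by an automorphism $e_0\mapsto e_0$, $e_1\mapsto W^{-1}e_1W$ of the completed free Lie algebra. The coefficients of the series $W$ are the single-valued multiple zeta values \cite{brown:cras,brown:sv}.

For the elliptic KZB connection of Calaque--Enriquez--Etingof \cite{cee} and Levin--Racinet \cite{lr}, taken in the doubly periodic gauge of Brown--Levin \cite{bl}, the same comparison gives an automorphism of the completed free Lie algebra on two letters $a,b$. Write $B(a,b)$ for the image of $a$. The difficulty is that $B$ is defined by a regularized limit at the puncture, and such limits lead to divergent lattice sums. In Part 2 we use averages over the torus in place of limits. We show that, after conjugation by $\exp(\lambda[b,a])$ for a suitable scalar $\lambda$, the coefficients of $B$ are polynomials in convergent sums.

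In Part 3 we let three points move on the elliptic curve. Their configuration space sees both $B$ and $W$, and we obtain the relation
$$\big[\,B(a_2,b_2),\ W^{-1}B(a_1+a_2,b_1+b_2)W\,\big]=0$$
in the Lie algebra of its fundamental group. This one relation can be solved for $W$ by linear algebra over $\Q$.

The idea that an automorphism of a surface braid Lie algebra is controlled by its effect on a single strand goes back to Ihara and to Nakamura--Takao--Ueno \cite{ntu}. The monodromy formulas of Section \ref{boundary} are of the kind that underlie Enriquez's elliptic associators \cite{cee,enriquez}. The relation between multiple zeta values and their holomorphic elliptic analogues is studied by Lochak--Matthes--Schneps \cite{lms}. The function $g$ of Section \ref{fourier} is a generating series of single-valued elliptic polylogarithms. For such functions and their connection with lattice sums, see \cite{zagier,dggv,dks,sst}.

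The individual edges of our graphs have unequal holomorphic and antiholomorphic exponents, as is allowed in \cite{dg}. We do not prove the analogous statement for the smaller class of sums in which the two exponents agree on every edge.

\part{Background}

\section{Modular Graph Forms}

\subsection{Lattice sums}
Throughout, $\Lambda\subset\C$ is a lattice of covolume $\pi$. Consider a finite oriented graph, with a pair of integers $k_e,l_e\ge0$ on each edge $e$. Its \emph{modular graph form} is the function of $\Lambda$ given by
$$\sum_{(p_e)}\ \prod_e\frac{1}{p_e^{\,k_e}\,\bar p_e^{\,l_e}}.$$
Here each $p_e$ runs over $\Lambda-\{0\}$, subject to the condition that at each vertex the incoming and the outgoing $p_e$ have the same sum. We only consider absolutely convergent sums. The \emph{type} of the form is $(\sum k_e,\sum l_e)$. Gluing two graphs at a vertex multiplies the forms and adds the types.

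Take $\Lambda=\sqrt{\pi/\im\tau}\,(\Z+\Z\tau)$. A form of type $(w,w)$ becomes $(\im\tau/\pi)^w$ times the same sum over $\Z+\Z\tau$. This is an $\mathrm{SL}_2(\Z)$-invariant function of $\tau$, normalized as in (\ref{zagier}).

\subsection{Fan sums}\label{fans}
Let $r\ge1$, and let $n_1,\dots,n_r,m_1,\dots,m_r$ be positive integers. For $p\in\Lambda-\{0\}$, define the \emph{open fan sum}
$$F(p)=\sum_{p_1,\dots,p_{r-1}\in\Lambda}\ \prod_{i=1}^r\frac{1}{(p_i-p_{i-1})^{n_i}\,\bar p_i^{\,m_i}},\qquad p_0=0,\quad p_r=p,$$
where terms with a vanishing denominator are omitted. Its type is $(\sum n_i,\sum m_i)$. A \emph{fan sum} is a sum of one of the forms
$$\sum_{p\neq0}\frac{F(p)}{p^{\,n}},\qquad\sum_{p\ne0}\frac{F(p)}{\bar p^{\,n}},\qquad n\ge1.$$
It is the modular graph form of a graph with vertices $v_1,\dots,v_{r+1}$. For $1\le i\le r$, this graph has an edge from $v_i$ to $v_{i+1}$ carrying $p_i$, and an edge from $v_{r+1}$ to $v_i$ carrying $p_i-p_{i-1}$.

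\begin{lemma}\label{conv}
The sum of the absolute values of the terms of $F(p)$ is $O(|p|^{-3/2})$. Every fan sum converges absolutely.
\end{lemma}
\begin{proof}
The first assertion is clear for $r=1$. The induction step follows from
$$\sum_{q\ne0,p}|q|^{-3/2}\,|p-q|^{-1}=O(|p|^{-1/2}).$$
To check this bound, note that the range $|q|\le|p|/2$ contributes $O(|p|^{1/2}|p|^{-1})$, and the range $|p-q|\le|p|/2$ contributes $O(|p|^{-3/2}|p|)$. In the remaining range $|p-q|\ge|q|/3$, and $\sum_{|q|>|p|/2}|q|^{-5/2}=O(|p|^{-1/2})$. The second assertion follows because $\sum|p|^{-5/2}$ converges.
\end{proof}

Denote by $\M_{k,l}$ the $\Q$-vector space of functions of $\Lambda$ spanned by the products of fan sums of total type $(k,l)$. Thus $\M_{0,0}=\Q$, and $\M_{k,l}=0$ if $k$ or $l$ is negative.

\begin{example}
Put $q_1=p_1$, $q_2=p_2-p_1$, $q_3=-p_2$, and symmetrize in $q_1,q_2$. This gives
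$$\sum_{p_1,p_2}\frac1{p_1\bar p_1\,(p_2-p_1)\,\bar p_2^{\,2}\,p_2}=\frac12\sum_{q_1+q_2+q_3=0}\frac1{|q_1q_2q_3|^2}.$$
The left hand side is a fan sum, and so is $\sum|p|^{-6}$. Hence (\ref{zagier}) shows that $\zeta(3)\in\M_{3,3}$.
\end{example}

\section{The Kronecker Function}

Let $E=\C/\Lambda$. Write $\langle u\rangle$ for the mean value of an integrable function $u$ on $E$, and $\partial,\dbar$ for the derivatives with respect to $z,\bar z$. Since $\Lambda$ has covolume $\pi$, the characters of $E$ are
$$\chi_p(z)=\exp(z\bar p-\bar zp),\qquad p\in\Lambda.$$
They satisfy $\partial\chi_p=\bar p\chi_p$ and $\dbar\chi_p=-p\chi_p$. Put $\hat u(p)=\langle u\chi_{-p}\rangle$.

Let $\theta(z)=\sigma(z)e^{-sz^2/2}$, where $\sigma$ is the Weierstrass function and the constant $s$ is chosen so that $\theta'(z)/\theta(z)-\bar z$ is $\Lambda$-periodic. The Kronecker function
$$K(z,\alpha)=\frac{\theta(z+\alpha)}{\theta(z)\theta(\alpha)}$$
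satisfies $K(z+p,\alpha)=e^{\alpha\bar p}K(z,\alpha)$ for $p\in\Lambda$, and $K(-z,-\alpha)=-K(z,\alpha)$. The function $K-1/z-1/\alpha$ is holomorphic near $(0,0)$. Define functions $f_n$ on $E-\{0\}$ by
$$\alpha e^{-\alpha\bar z}K(z,\alpha)=\sum_{n\ge0}f_n(z)\alpha^n .$$
Then $f_0=1$ and $f_n(-z)=(-1)^nf_n(z)$. Near $0$, the functions $f_1-1/z$ and $f_2,f_3,\dots$ are bounded. In particular, every $f_n$ lies in $L^{3/2}(E)$. We will need Kronecker's expansion.

\begin{formula}\label{kron}
For $n\ge1$ we have $\hat f_n(0)=0$, and $\hat f_n(p)=-p^{-n}$ for $p\neq0$.
\end{formula}
\begin{proof}
As distributions, $\dbar f_1=\sum_{p\ne0}\chi_p$ and $\dbar f_{n+1}=-f_n$ for $n\ge1$. Compare Fourier coefficients.
\end{proof}

\begin{formula}\label{parseval}
If $u\in L^{3/2}(E)$ and $v\in L^3(E)$, then
$$\widehat{uv}(p)=\sum_{q\in\Lambda}\hat u(p-q)\hat v(q)$$
whenever the series converges absolutely.
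\end{formula}
\begin{proof}
This holds for the Fej\'er means of $v$, which converge to $v$ in $L^3$. Pass to the limit using H\"older's inequality on the left and dominated convergence on the right.
\end{proof}

\section{Single-Valued Multiple Zeta Values}\label{svmzv}

Let $L(x)=L(x;e_0,e_1)$ be the solution on $0<x<1$ of
$$\frac{dL}{dx}=\Big(\frac{e_0}{x}+\frac{e_1}{x-1}\Big)L$$
with $L(x)=(1+O(x))\,x^{e_0}$ near $0$. Here $e_0,e_1$ are non-commuting variables. Near $1$ we have
$$L(x)=(1+O(1-x))\,(1-x)^{e_1}\,\Phi(e_0,e_1),$$
where $\Phi$ is Drinfeld's associator. It is group-like, it has no linear term, and its coefficients are real.

There is a unique series $W=W(e_0,e_1)$ with constant term $1$ such that
\begin{equation}\label{defW}
W=\Phi(e_0,e_1)\,\Phi(-e_0,-W^{-1}e_1W)^{-1}.
\end{equation}
Indeed, each homogeneous part of the right hand side involves only parts of $W$ of lower degree. For the same reason, the solution remains unique when $e_0,e_1$ are replaced by elements of positive degree in any complete graded algebra.

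Equation (\ref{defW}) makes the function
$$L(x;e_0,e_1)\,\overline L(x;-e_0,-W^{-1}e_1W)^{-1}$$
single-valued on $\C-\{0,1\}$, where $\overline L$ is obtained by conjugating the coefficients of $L$. Up to the convention for the order of letters in a word, this is Brown's generating series of single-valued multiple polylogarithms \cite{brown:cras}. Its regularized value at $1$ is $W$. By definition \cite{brown:sv}, the space $\cZ_w^\sv$ of \emph{single-valued multiple zeta values} of weight $w$ is the $\Q$-span of the coefficients in $W$ of the words of length $w$, and $\cZ^\sv=\sum_w\cZ^\sv_w$.

The series $W$ is group-like and has no linear term. We can therefore write
$$W=\exp\psi,\qquad\psi=\sum_{w\ge2}\psi_w,$$
where $\psi_w$ is a homogeneous Lie polynomial of degree $w$ in $e_0,e_1$.

\section{The Elliptic KZB Connection}

\subsection{The Lie algebras}\label{lie}
Let $n$ be $2$ or $3$. Define $\ft_n$ to be the Lie algebra over $\Q$ with generators $a_i$, $b_i$ and $t_{ij}=t_{ji}$, where $0\le i,j<n$ and $i\ne j$, and with relations
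\begin{gather*}
\sum_ia_i=\sum_ib_i=0,\qquad[a_i,a_j]=[b_i,b_j]=0,\qquad[a_i,b_j]=t_{ij},\\
[a_k,t_{ij}]=[b_k,t_{ij}]=0,
\end{gather*}
for distinct $i,j,k$. These imply $[b_i,a_i]=\sum_{j\ne i}t_{ij}$. Consequently $T=\sum_{i<j}t_{ij}$ commutes with every $t_{ij}$. The Lie algebra $\ft_2$ is free on $a=a_1$ and $b=b_1$, and in it we write $t=t_{01}=[b,a]$.

Give $a_i$, $b_i$, $t_{ij}$ the bidegrees $(1,0)$, $(0,1)$, $(1,1)$. By \emph{degree} we mean total degree. Let $\hat\ft_n$ be the degree completion of $\ft_n\otimes\C$. All series below lie in its completed enveloping algebra. Analytic statements about series, including $O$-estimates, are meant coefficient by coefficient.

\subsection{The connection and its monodromy}
Let $X_n$ be the space of $n$-tuples of distinct points $(z_0,\dots,z_{n-1})$ of $E$ with $z_0=0$. Put $z_{ij}=z_i-z_j$ and $k(z,\alpha)=K(z,\alpha)-1/\alpha$. On the inverse image of $X_n$ in $\C^{n-1}$, the KZB equation is $dH=\eta H$, where
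$$\eta=\sum_i\Big(a_i+\sum_{j\ne i}k(z_{ij},\ad b_i)\,t_{ij}\Big)dz_i.$$
Following \cite{bl}, set $Y=\exp(-\sum\bar z_ib_i)H$. We have $[\sum_j\bar z_jb_j,a_i]=\sum_{j\ne i}\bar z_{ij}t_{ij}$. On the elements $(\ad b_i)^mt_{ij}$, the operator $\ad(\sum_j\bar z_jb_j)$ acts as $\bar z_{ij}\ad b_i$. The equation therefore becomes $dY=\omega_nY$, where
$$\omega_n=\sum_i\Big(a_i+\sum_{j\ne i}\sum_{m\ge1}f_m(z_{ij})(\ad b_i)^{m-1}t_{ij}\Big)dz_i-\sum_ib_i\,d\bar z_i.$$
This is a $1$-form on $X_n$. For $n=2$, with $z=z_1$, it is
$$\omega_2=\sum_{m\ge0}f_m(z)(\ad b)^ma\,dz-b\,d\bar z.$$

We will use the following result from \cite[\S\S1--2]{cee}. The underlying formality theorem is due to Bezrukavnikov \cite{bez}.\footnote{The lattice in \cite{cee} is $\Z+\Z\tau$, the generators are $x_i=b_i$ and $y_i=-a_i$, and $\theta$ is Jacobi's function. Rescaling the lattice corresponds to an automorphism $(a_i,b_i)\mapsto(ua_i,u^{-1}b_i)$. Multiplying $\theta$ by $e^{cz^2/2}$ corresponds to the gauge transformation $\exp(c\sum z_ib_i)$ together with the automorphism $a_i\mapsto a_i-cb_i$. Neither change affects the statement.}

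\begin{theorem}[Calaque--Enriquez--Etingof]\label{formality}
The connection $d-\omega_n$ is flat. Its monodromy induces an isomorphism from the unipotent completion of $\pi_1(X_n)$ over $\C$ onto $\exp\hat\ft_n$.
\end{theorem}

\subsection{Normalized solutions}\label{normalized}
On a small ball around $0\in\C^{n-1}$, the form $\eta$ differs from
$$\eta_0=\sum_{i<j}t_{ij}\,d\log z_{ij}$$
by a holomorphic form. Let $R=\sum z_i\,\partial/\partial z_i$ be the Euler vector field. Then $\eta(R)=T+h$, where
\begin{equation}\label{defh}
h=\sum_iz_ia_i+\sum_{i<j}\big(z_{ij}\,k(z_{ij},\ad b_i)-1\big)t_{ij}
\end{equation}
is holomorphic and vanishes at $0$. The summand indexed by $i,j$ is unchanged when $i$ and $j$ are swapped.

\begin{lemma}\label{local}
There is a unique holomorphic series $P_n$ on the ball such that
\begin{equation}\label{euler}
RP_n=[T,P_n]+hP_n,\qquad P_n(0)=1.
\end{equation}
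It is group-like, and multiplication by $P_n$ takes solutions of $dH=\eta_0H$ to solutions of $dH=\eta H$.
\end{lemma}
\begin{proof}
The operator $R$ is bijective on holomorphic functions that vanish at $0$, so (\ref{euler}) can be solved uniquely degree by degree. The coproduct of $P_n$ and $P_n\otimes P_n$ satisfy the same equation of this kind. Hence they are equal.

The form $\tilde\eta=P_n^{-1}\eta P_n-P_n^{-1}dP_n$ satisfies $d\tilde\eta=\tilde\eta\wedge\tilde\eta$ and $\tilde\eta(R)=T$. By Cartan's formula, its Lie derivative along $R$ is $[T,\tilde\eta]$. Since $\eta_0$ is invariant under dilations and commutes with $T$, the Lie derivative of $\xi=\tilde\eta-\eta_0$ is $[T,\xi]$. If $\xi\neq 0$, its part of lowest degree is therefore invariant under dilations. But $P_n(0)=1$, so the pullback of $\xi$ by $z\mapsto\epsilon z$ tends to $0$ with $\epsilon$. Thus $\xi=0$.
\end{proof}

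In $\ft_3$ we write
$$e_0=t_{01},\qquad e_1=t_{12},$$
and we evaluate $L$, $\Phi$ and $W$ at these elements. The function $L(z_1/z_2)z_2^{\,T}$ solves $dH=\eta_0H$. Lemma \ref{local} now provides group-like solutions
\begin{align}
Y(z)&=e^{-\bar zb}\,P_2(z)\,z^{\,t},\label{Y2}\\
\cY(z_1,z_2)&=e^{-\bar z_1b_1-\bar z_2b_2}\,P_3(z_1,z_2)\,L(z_1/z_2)\,z_2^{\,T}\label{Y3}
\end{align}
for $\omega_2$ and $\omega_3$. We take the real branches of the logarithms on the regions where $z>0$, respectively $0<z_1<z_2$, are small and real. These contractible regions serve as base points. Define $\mu_n:\pi_1(X_n)\to\exp\hat\ft_n$ by the rule that continuation along $\gamma$ multiplies the solution on the right by $\mu_n(\gamma)$. We order the product of loops so that $\mu_n$ is a homomorphism.

\subsection{Comparison with the complex conjugate}
The relations of $\ft_n$ are preserved by
$$\kappa:\quad a_i\mapsto-b_i,\qquad b_i\mapsto-a_i,\qquad t_{ij}\mapsto-t_{ij}.$$
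Extend $\kappa$ to a \emph{conjugate-linear} automorphism of the completed enveloping algebra. The unipotent completion of $\pi_1(X_n)$ is defined over $\Q$, so Theorem \ref{formality} holds for $\kappa\circ\mu_n$ as well as for $\mu_n$. Hence there is a unique continuous $\C$-linear automorphism $S_n$ of $\hat\ft_n$ such that
\begin{equation}\label{defS}
S_n\big(\kappa\,\mu_n(\gamma)\big)=\mu_n(\gamma)\qquad\text{for all }\gamma\in\pi_1(X_n).
\end{equation}
It depends on $\Lambda$. Set
$$B=S_2(a),\qquad B'=S_2(b).$$

\begin{lemma}\label{Bprops}
The Lie series $B$ and $B'$ have linear terms $a$ and $b$, and $[B',B]=t$.
\end{lemma}
\begin{proof}
If $\gamma$ has homology class $p\in\Lambda$, the linear term of $\mu_2(\gamma)$ is $pa-\bar pb$, which is fixed by $\kappa$. These elements span $\C a\oplus\C b$, and the first claim follows. A small loop around $0$ has monodromy $e^{2\pi it}$, which is also fixed by $\kappa$. Hence $S_2(t)=t$.
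\end{proof}

\part{Two Points on an Elliptic Curve}

The goal of this part is to express $B$ through fan sums. We first build a single-valued function from the solution $Y$. When it is normalized to have mean value $1$, its Fourier coefficients obey a recursion in which every series converges. We then undo the normalization by an algebraic argument.

The following notion keeps track of types. Consider a series $u$ whose coefficients, in a rational bihomogeneous basis, are functions of $\Lambda$. Call $u$ \emph{admissible of bidegree} $(r,s)$ if, for all integers $k,l$, the coefficients of its part of bidegree $(r+l,s+k)$ belong to $\M_{k,l}$. A product of admissible series is admissible, and the bidegrees add. If $u$ is admissible of bidegree $(0,0)$ and has constant term $1$, the same is true of $u^{-1}$.

\section{Fourier Coefficients of the Single-Valued Solution}\label{fourier}

Define
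$$g(z)=Y(z)\cdot S_2\big(\kappa Y(z)\big)^{-1}.$$
By (\ref{defS}), this is a single-valued function on $E-\{0\}$. It is group-like. It has no linear term, since $Y$ and $\kappa Y$ both have linear term $za-\bar zb$.

By (\ref{Y2}) and $S_2(t)=t$, near $0$ the function $g$ is $|z|^{2t}$ multiplied on both sides by real analytic series. Each coefficient of $g$ thus grows at most like a power of $\log|z|$, and its first derivatives grow at most like $|z|^{-1}$ times such a power. It follows that the coefficients lie in $L^3(E)$. It also follows that their distributional derivatives are the pointwise ones, since the boundary terms on small circles around $0$ tend to zero.

Put
$$c=\langle g\rangle,\qquad G=gc^{-1},\qquad U=cBc^{-1},\qquad V=cB'c^{-1}.$$
Then $\hat G(0)=1$. We have $dg=\omega_2g-g\,S_2(\kappa\omega_2)$, where
$$\kappa\omega_2=a\,dz-\sum_{m\ge0}\bar f_m\,(-\ad a)^mb\,d\bar z.$$
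Therefore
\begin{align}
\partial G&=\sum_{m\ge0}f_m\cdot\big((\ad b)^ma\big)\,G-GU,\label{holo}\\
\dbar G&=-bG+\sum_{m\ge0}\bar f_m\cdot G\,\big((-\ad U)^mV\big).\label{antiholo}
\end{align}

\begin{proposition}\label{UV}
The series $U$ and $V$ are admissible of bidegrees $(1,0)$ and $(0,1)$.
\end{proposition}
\begin{proof}
Take the Fourier coefficient of (\ref{holo}) at $p\ne0$, and the mean values of (\ref{holo}) and (\ref{antiholo}). Formulas \ref{kron} and \ref{parseval} give
\begin{align}
\bar p\,\hat G(p)&=a\hat G(p)-\hat G(p)U-\sum_{m\ge1}\big((\ad b)^ma\big)\Big(\frac1{p^m}+\sum_{q\ne0,p}\frac{\hat G(q)}{(p-q)^m}\Big),\label{rec1}\\
U&=a-\sum_{m\ge1}\big((\ad b)^ma\big)\sum_{p\ne0}\frac{\hat G(p)}{(-p)^m},\label{rec2}\\
V&=b+\sum_{m\ge1}\Big(\sum_{p\ne0}\frac{\hat G(p)}{\bar p^{\,m}}\Big)(-\ad U)^mV.\label{rec3}
\end{align}
These identities hold in any degree in which the lattice sums that occur converge absolutely.

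We prove two statements together, by induction on the degree. The first is that $U$ is admissible. The second is that, for $p\ne0$, each coefficient of the part of $\hat G(p)$ of bidegree $(r,s)$ is a finite sum of terms
$$M\cdot F(p),\qquad F\text{ an open fan sum of some type }(k,l),\quad M\in\M_{s-k,\,r-l}.$$
In degree $0$ both $U$ and $\hat G(p)$ vanish. In a given positive degree, the right hand sides of (\ref{rec1}) and (\ref{rec2}) involve only parts of $\hat G$ and $U$ of lower degree. By the induction hypothesis and Lemma \ref{conv}, their lattice sums converge absolutely, so the two identities are valid in this degree.

Now divide (\ref{rec1}) by $\bar p$. In the first two terms on the right, the last antiholomorphic exponent of an open fan sum goes up by $1$. This matches the bidegree $(1,0)$ of $a$ and of $U$. The remaining terms produce
$$\frac1{p^m\bar p}\qquad\text{and}\qquad\frac1{\bar p}\sum_{q\ne0,p}\frac{F(q)}{(p-q)^m}.$$
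These are open fan sums. The type has gone up by $(m,1)$, which matches the bidegree $(1,m)$ of $(\ad b)^ma$. This proves the second statement. In (\ref{rec2}), each open fan sum is closed to a fan sum and its type goes up by $(m,0)$. This proves the first statement and completes the induction.

Identity (\ref{rec3}) is now valid in all degrees. The series $\sum_{p\neq0}\hat G(p)\bar p^{\,-m}$ is admissible of bidegree $(-m,0)$. As (\ref{rec3}) expresses each part of $V$ through parts of lower degree, another induction shows that $V$ is admissible of bidegree $(0,1)$.
\end{proof}

\begin{example}
Let $\mathsf E_2=\sum_{p\neq0}|p|^{-4}$. The terms of $U$ and $V$ with coefficients of type $(2,2)$ are $-\mathsf E_2\,t[a,t]$ and $-\mathsf E_2\,[b,t]t$. Their contribution to $[V,U]$ is $\mathsf E_2\,[[a,[b,t]],t]$. This is a commutator with $t$, as it must be, because $[V,U]=ctc^{-1}$.
\end{example}

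\section{Removing the Mean Value}

The series $c$ is not group-like, and $U$, $V$ are not Lie series. To return to $B$ we need to control $c$.

\begin{lemma}\label{central}
Let $u\in\Q\langle a,b\rangle$ be homogeneous of degree $m\ge3$. If $[u,t]=0$ and $[u,a]$ is a Lie polynomial, then $u=0$.
\end{lemma}
\begin{proof}
Suppose that a homogeneous element $v$ of degree at least $2$ commutes with $t$. Then $v\otimes t=t\otimes v$ as tensors. Contract the last two tensor factors with a linear form that takes the value $1$ on $t$. This gives $v=tv'$, and $v'$ again commutes with $t$. No non-zero element of degree $1$ commutes with $t$. Hence $u=0$ if $m$ is odd, and $u=\nu t^j$ with $\nu\in\Q$ if $m=2j$.

In the second case $j\ge2$. The coproduct of $[u,a]$ has the component $\nu j\,t^{j-1}\otimes[t,a]$ in degrees $(2j-2,3)$. Since $[u,a]$ is primitive, $\nu=0$.
\end{proof}

The series $g$ is group-like without linear term, so its part of degree $2$ is a multiple of $t$. We can thus define a function $\lambda$ of $\Lambda$ by
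$$c=1+\lambda t+(\text{terms of degree}\ge3).$$
We will need no information about $\lambda$. The outcome of this part is

\begin{theorem}[\bf The series $B$ in terms of fan sums]\label{Badm}
The Lie series $B_\lambda=e^{\lambda t}Be^{-\lambda t}$ is admissible of bidegree $(1,0)$.
\end{theorem}
\begin{proof}
Put $u=ce^{-\lambda t}=1+u_3+u_4+\cdots$, where $u_m$ has degree $m$. By Lemma \ref{Bprops} and Proposition \ref{UV}, the series
$$uB_\lambda u^{-1}=U\qquad\text{and}\qquad utu^{-1}=[V,U]$$
are admissible of bidegrees $(1,0)$ and $(1,1)$. It suffices to show that $u$ is admissible of bidegree $(0,0)$.

Let $m\ge3$, and suppose that the truncation $v$ of $u$ to degrees less than $m$ is admissible. Then $v^{-1}Uv$ and $v^{-1}[V,U]v$ are admissible. They are the conjugates of $B_\lambda$ and $t$ by $v^{-1}u=1+u_m+\cdots$. The part of degree $m+1$ of the first is $[u_m,a]$ plus a Lie polynomial. The part of degree $m+2$ of the second is $[u_m,t]$.

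By Lemma \ref{central}, the $\Q$-linear map
$$x\longmapsto\big([x,a]\bmod\ft_2,\ [x,t]\big)$$
is injective on the part of $\Q\langle a,b\rangle$ of bidegree $(l,k)$, whenever $l+k=m$. It therefore has a left inverse over $\Q$. We have just seen that the image of the part of $u_m$ of bidegree $(l,k)$ has coordinates in $\M_{k,l}$. So this part itself has coefficients in $\M_{k,l}$, which completes the induction.
\end{proof}

\part{Three Points on an Elliptic Curve}

We now bring in the series $W$. The space $X_3$ has one boundary divisor where $z_1$ meets $0$ and another where $z_1$ meets $z_2$. Along each of them the connection reduces to $\omega_2$, and the passage from one to the other is given by $\Phi$. This determines $S_3$ in terms of $S_2$ and $W$. Since $S_3$ must respect the relation $[a_1,a_2]=0$, we obtain an equation that links $B$ and $W$, and we solve it for $W$.

\section{Monodromy along the Boundary}\label{boundary}

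Define homomorphisms $\phi_0,\phi_1:\ft_2\to\ft_3$ by
$$\phi_0:(a,b)\mapsto(a_2,b_2),\qquad\phi_1:(a,b)\mapsto(a_1+a_2,b_1+b_2)=(-a_0,-b_0).$$
They preserve bidegrees and commute with $\kappa$. The relations of $\ft_3$ show that
\begin{equation}\label{phis}
\phi_j(t)=T-e_j,\qquad[e_j,\phi_j(\ft_2)]=0,\qquad j=0,1.
\end{equation}

\begin{lemma}\label{mono}
The image of $\mu_3$ contains the elements
$$e^{2\pi ie_0},\qquad\Phi^{-1}e^{2\pi ie_1}\Phi,\qquad\phi_0(\mu_2(\gamma)),\qquad\Phi^{-1}\phi_1(\mu_2(\gamma))\Phi,$$
for all $\gamma\in\pi_1(X_2)$.
\end{lemma}
\begin{proof}
By (\ref{Y3}), the first two elements are the monodromies along the loops in which $z_2$ is fixed and $z_1$ turns around $0$, respectively around $z_2$.

By (\ref{defh}), the restrictions of $h$ to the lines $(0,z)$ and $(z,z)$ are the images under $\phi_0$ and $\phi_1$ of the function $h$ for $n=2$. Both lines are tangent to $R$. By (\ref{phis}), $\ad T$ agrees with $\ad\phi_j(t)$ on the image of $\phi_j$. Uniqueness of the solution of (\ref{euler}) on each line gives
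$$P_3(0,z)=\phi_0(P_2(z)),\qquad P_3(z,z)=\phi_1(P_2(z)).$$
Fix a small $z>0$. From (\ref{Y2}), (\ref{Y3}) and the behavior of $L$ at $0$ and $1$, we get as $\epsilon\to0^+$
\begin{align*}
\cY(\epsilon,z)&=\big(\phi_0(Y(z))+O(\epsilon)\big)\,\epsilon^{e_0},\\
\cY(z-\epsilon,z)&=\big(\phi_1(Y(z))+O(\epsilon)\big)\,\epsilon^{e_1}\Phi.
\end{align*}

Let $\gamma$ be a smooth loop in $E-\{0\}$ based at $z$. For small $\epsilon$, consider the loops
$$\gamma_0(s)=(\epsilon,\gamma(s)),\qquad\gamma_1(s)=(\gamma(s)-\epsilon,\gamma(s))$$
in $X_3$. Their homotopy classes do not depend on $\epsilon$. We claim that
$$\gamma_j^*\omega_3=\phi_j(\gamma^*\omega_2)+O(\epsilon).$$
For $j=0$ this follows from $\phi_0(t)=t_{02}+t_{12}$. For $j=1$, the terms containing $f_m(z_{12})$ and $f_m(z_{21})$ cancel, because $f_m$ has parity $(-1)^m$ and $(\ad b_2)^{m-1}t_{12}=(-\ad b_1)^{m-1}t_{12}$. In the other terms we may replace $(\ad b_i)^{m-1}t_{0i}$ by $(\ad(b_1+b_2))^{m-1}t_{0i}$, and $\phi_1(t)=t_{01}+t_{02}$. This proves the claim.

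Parallel transport along $\gamma_j$ is therefore $\phi_j\big(Y(z)\mu_2(\gamma)Y(z)^{-1}\big)+O(\epsilon)$. Hence
\begin{align*}
\mu_3(\gamma_0)&=\epsilon^{-e_0}\big(\phi_0(\mu_2(\gamma))+O(\epsilon)\big)\epsilon^{e_0},\\
\mu_3(\gamma_1)&=\Phi^{-1}\epsilon^{-e_1}\big(\phi_1(\mu_2(\gamma))+O(\epsilon)\big)\epsilon^{e_1}\Phi.
\end{align*}
The coefficients of $\epsilon^{\pm e_j}$ are polynomials in $\log\epsilon$, and $e_j$ commutes with the image of $\phi_j$. Letting $\epsilon\to0$ gives the last two elements.
\end{proof}

\section{The Commutation Relation}

\begin{proposition}\label{S3}
We have $S_3\circ\phi_0=\phi_0\circ S_2$ and $S_3\circ\phi_1=\Ad(W^{-1})\circ\phi_1\circ S_2$.
\end{proposition}
\begin{proof}
By (\ref{defS}), the map $S_3\circ\kappa$ fixes all the elements listed in Lemma \ref{mono}. Since $\Phi$ has real coefficients, $\kappa\Phi=\Phi(-e_0,-e_1)$. Put
$$W_1=\Phi\cdot S_3(\kappa\Phi)^{-1}.$$
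The elements $2\pi ie_j$ are fixed by $\kappa$. So the first two elements of the lemma give
$$S_3(e_0)=e_0,\qquad S_3(e_1)=W_1^{-1}e_1W_1.$$
Substituting these in the definition of $W_1$ shows that $W_1$ satisfies (\ref{defW}). By uniqueness, $W_1=W$.

Now let $x=\kappa\mu_2(\gamma)$, so that $\mu_2(\gamma)=S_2(x)$. The last two elements of the lemma give
$$S_3(\phi_0(x))=\phi_0(S_2(x)),\qquad S_3(\phi_1(x))=W^{-1}\phi_1(S_2(x))W.$$
By Theorem \ref{formality}, the elements $x$ are Zariski dense in $\exp\hat\ft_2$. The result follows.
\end{proof}

\begin{formula}\label{key}
For every lattice $\Lambda$ of covolume $\pi$, we have in $\hat\ft_3$
$$\big[\,\phi_0(B_\lambda),\ W^{-1}\phi_1(B_\lambda)W\,\big]=0.$$
\end{formula}
\begin{proof}
The elements $\phi_0(a)=a_2$ and $\phi_1(a)=a_1+a_2$ commute. Hence so do their images under $S_3$. By Proposition \ref{S3}, this is the formula with $B$ in place of $B_\lambda$.

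By (\ref{phis}), we have $\phi_j(B_\lambda)=e^{\lambda T}\phi_j(B)e^{-\lambda T}$ for both values of $j$. Moreover $T$ commutes with $W$. Conjugating by $e^{\lambda T}$ gives the formula as stated.
\end{proof}

\section{Solving for the Single-Valued Multiple Zeta Values}

Let $\LL_w$ be the space of homogeneous Lie polynomials of degree $w$ in two letters, with rational coefficients. Define a $\Q$-linear map
$$D:\LL_w\to\ft_3,\qquad D(\varphi)=\big[a_2,[a_0,\varphi(e_0,e_1)]\big].$$
Its image has bidegree $(w+2,w)$.

\begin{lemma}\label{inj}
The map $D$ is injective for $w\ge2$.
\end{lemma}
\begin{proof}
Put $e_0'=[a_1,e_0]$ and $e_1'=[a_1,e_1]$. We first show that $e_0,e_1,e_0',e_1'$ freely generate a Lie subalgebra of $\ft_3$.

Let $\mathfrak f$ be the free Lie algebra on $x,y,e$. Define derivations $\alpha,\beta$ of $\mathfrak f$ by
\begin{align*}
\alpha(x)&=0,&\alpha(y)&=e,&\alpha(e)&=-[x,e],\\
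\beta(x)&=-e,&\beta(y)&=0,&\beta(e)&=-[y,e].
\end{align*}
Consider the assignment
$$a_1\mapsto x,\quad b_1\mapsto y,\quad a_2\mapsto\alpha,\quad b_2\mapsto\beta,\quad a_0\mapsto-x-\alpha,\quad b_0\mapsto-y-\beta$$
with values in $\mathfrak f\rtimes\operatorname{Der}\mathfrak f$. The relations of degree at most $2$ in Section \ref{lie} hold, with
$$t_{12}\mapsto e,\qquad t_{01}\mapsto[y,x]-e,\qquad t_{02}\mapsto[\beta,\alpha]-e.$$
The relations of degree $3$ amount to the following identities, each of which is immediate from the definitions:
\begin{gather*}
\alpha(e)+[x,e]=\beta(e)+[y,e]=0,\qquad\alpha([y,x]-e)=\beta([y,x]-e)=0,\\
[\beta,\alpha](x)=[e,x],\qquad[\beta,\alpha](y)=[e,y].
\end{gather*}
So the assignment defines a homomorphism on $\ft_3$. By Lazard's elimination theorem, the elements $y_m=(\ad x)^my$ and $\varepsilon_m=(\ad x)^me$, for $m\ge0$, freely generate a Lie subalgebra of $\mathfrak f$. The images of $e_0,e_1,e_0',e_1'$ are
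$$-y_1-\varepsilon_0,\qquad\varepsilon_0,\qquad-y_2-\varepsilon_1,\qquad\varepsilon_1.$$
These are linearly independent linear combinations of the free generators. Thus they satisfy no Lie relation, and neither do $e_0,e_1,e_0',e_1'$.

In $\ft_3$ we have
$$[a_0,e_0]=-e_0',\quad[a_0,e_1]=0,\quad[a_2,e_1]=-e_1',\quad[a_2,e_0]=[a_2,e_0']=0.$$
It follows that $D(\varphi)$ is the coefficient of $uv$ in $\varphi(e_0+ue_0',\,e_1+ve_1')$, where $u,v$ are scalar variables. By freeness, we may substitute $e_0$ for $e_0'$ and $e_1$ for $e_1'$. This turns $D(\varphi)$ into $\sum_{i,j}ij\,\varphi_{ij}(e_0,e_1)$, where $\varphi_{ij}$ is the part of $\varphi$ of degree $i$ in the first letter and degree $j$ in the second. A non-zero Lie monomial of degree at least $2$ contains both letters. So $D(\varphi)=0$ forces $\varphi=0$.
\end{proof}

We can now prove the theorem of the introduction. By Lemma \ref{conv}, it is contained in the following statement.

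\begin{theorem}[\bf Single-valued multiple zeta values in terms of fan sums]\label{main}
For every $w\ge0$, we have $\cZ^\sv_w\subseteq\M_{w,w}$, where numbers are regarded as constant functions of $\Lambda$.
\end{theorem}
\begin{proof}
Recall from Section \ref{svmzv} that $W=\exp(\psi_2+\psi_3+\cdots)$. We show by induction on $w\ge2$ that $\psi_w\in\M_{w,w}\otimes_\Q\LL_w$.

Let $\psi_{<w}=\sum_{2\le m<w}\psi_m(e_0,e_1)$. The element $\psi_m(e_0,e_1)$ has bidegree $(m,m)$. So by the induction hypothesis, $\psi_{<w}$ is admissible of bidegree $(0,0)$. Together with Theorem \ref{Badm}, this shows that
$$Q_w=\big[\,\phi_0(B_\lambda),\ e^{-\ad\psi_{<w}}\,\phi_1(B_\lambda)\,\big]$$
is admissible of bidegree $(2,0)$.

Take the part of bidegree $(w+2,w)$ in Formula \ref{key}. Its total degree is $2w+2$. The series $\psi_m$ with $m>w$ therefore do not contribute. The series $\psi_w$ contributes only once, together with the linear terms $a_2$ and $-a_0$ of $\phi_0(B_\lambda)$ and $\phi_1(B_\lambda)$. That contribution is $[a_2,[\psi_w,a_0]]=-D(\psi_w)$. Hence
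\begin{equation}\label{solve}
D(\psi_w)=\text{the part of $Q_w$ of bidegree $(w+2,w)$}.
\end{equation}
The right hand side has coefficients in $\M_{w,w}$. By Lemma \ref{inj}, $D$ has a left inverse defined over $\Q$, which does not depend on $\Lambda$. Applying it to (\ref{solve}) completes the induction.

Finally, the coefficient in $W$ of a word of length $w$ is a rational combination of products of coefficients of $\psi_{w_1},\dots,\psi_{w_j}$ with $w_1+\cdots+w_j=w$. So it lies in $\M_{w,w}$.
\end{proof}

\begin{remark}
Every step of the proof is a finite computation over $\Q$, in which the fan sums can be treated as symbols. Equations (\ref{rec1})--(\ref{rec3}) give $U$ and $V$. The proof of Theorem \ref{Badm} then gives $B_\lambda$, without using the value of $\lambda$. Equation (\ref{solve}) gives $\psi_w$ from the terms of $B_\lambda$ of degree at most $2w+1$. In this way one obtains an identity like (\ref{zagier}) for any prescribed single-valued multiple zeta value.
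\end{remark}

\end{document}
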